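\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ring}{\mathcal{R}}

\title{A short derivation of the generating functions of planar hypermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Using the slice decomposition, Albenque and Bouttier expressed the
  generating functions of several families of planar hypermaps in terms
  of two Laurent series $x(z)$ and $y(z)$. These families are disks with
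  a monochromatic or a Dobrushin boundary, pointed disks, and cylinders.
  We give a short, self-contained proof of their formulas, for arbitrary
  face weights.

  By Lagrange inversion, the logarithm of their Dobrushin formula is the
  negative part of another logarithm, in each of the two boundary
  variables. Exponentiating gives the two Tutte equations, which
  characterize the disk generating functions. One differentiation then
  yields pointed disks and cylinders. Finally, the uniqueness of a
  triangular factorization gives the enumeration of trumpets, of cornets,
  and of cylinders with prescribed girth.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context, motivations, and contributions}

A hypermap is a map whose faces are properly colored in black and white.
Counting planar hypermaps according to the degrees of the faces of each
color amounts to solving the two-matrix model in genus zero, and includes
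the Ising model on random planar maps as a special case. Albenque and
Bouttier~\cite{AB25} answer this question for disks and cylinders by a set
of explicit formulas, which we state as Theorem~\ref{thm:main}. Two kinds
of proofs of such formulas are available.

The first starts from Tutte's edge-removal recursion~\cite{Tut68}. For
bounded face degrees, one deduces from it a polynomial equation for the
disk generating function, shows that the corresponding curve has genus
zero, and identifies a rational parametrization $(x(z),y(z))$. See
Eynard's book~\cite[Chapter~8]{Eyn16}.

The second is bijective, and originates with the trees
of~\cite{BS02,BDG04}. In~\cite{AB25}, hypermaps are cut along directed
geodesics into slices. Busemann functions on a universal cover relate
slices to special cylinders, called trumpets and cornets. These are glued
into general cylinders, from which disks are extracted by further
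decompositions. Albenque, M\'enard and Tokka~\cite{AMT25} have since
obtained trumpets and cornets from blossoming trees, by means of minimal
orientations. Bouttier, Eynard and Lejeune~\cite{BEL26} gave a new proof
of the Dobrushin formula: they count accessibly pointed hypermaps by
slices, relate them to all pointed hypermaps, and integrate with respect
to the vertex weight.

Our observation is that, in the exponential form found in~\cite{AB25}, the
Dobrushin formula can be checked against Tutte's recursion in a few lines.
The formula that comes last in~\cite{AB25} can thus be proved first, and
the others follow by extracting coefficients and differentiating. The only
decomposition of maps needed for Theorem~\ref{thm:main} is the removal of
one edge, and the only algebraic tool is the change of variables in a
formal residue. There are no geodesics or trees, no algebraic curve whose
genus must be found, and no integration. The proof is a verification: it
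takes the form of the answer from~\cite{AB25}, and it establishes the
formulas in full generality without constructing the bijections with
slices.

Several ingredients are known, although we prove all that we use. The
recursion for Dobrushin boundaries is standard,
see~\cite{Eyn16,CT20,BCE26}. Factorizing a series by splitting its
logarithm is the Wiener--Hopf method, as in Spitzer~\cite{Spi56} and, for
formal series, Gessel~\cite{Ges80}; such a factorization serves to count
walks in~\cite[Appendix~A]{AB25}. The differentiation in
Section~\ref{sec:diff} is a formal version of the usual computation
surrounding the string equation of the two-matrix model,
see~\cite{DKK93,Ber03}. The cutting of a cylinder along a shortest cycle
is taken from~\cite[Proposition~4.1]{AB25}, see also~\cite{BF20}, and
triangular relations between arbitrary and tight boundaries appear
in~\cite{BGM24}. What we believe to be new is the verification in
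Section~\ref{sub:split}, and the recovery of trumpets and cornets from
cylinders in Section~\ref{sub:LU}.

\subsection{Hypermaps with boundaries: basic definitions}

Our conventions are those of~\cite{AB25}. A \emph{map} is a finite
connected graph embedded in the oriented sphere, up to deformation, with
loops and multiple edges allowed. Some faces are distinguished as
\emph{boundaries}, and the others are \emph{inner faces}. Unless we say
otherwise, a boundary is \emph{rooted} at one of its corners. Recall that
a rooted map has no nontrivial automorphism.

In a \emph{hypermap}, the edges are directed so that each inner face lies
either on the right of all the edges of its contour, in which case it is
\emph{white}, or on their left, in which case it is \emph{black}. A
boundary with the same property is \emph{monochromatic}. A \emph{disk} has
one boundary, and a \emph{cylinder} has two ordered monochromatic
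boundaries.

A disk has a \emph{Dobrushin boundary of type $(p,q)$} if its contour is
made of two directed paths from the root corner to a common terminal
corner: a \emph{white path} of length $p$ with the boundary on its right,
and a \emph{black path} of length $q$ with the boundary on its left. Types
$(p,0)$ and $(0,q)$ are the white and black monochromatic boundaries. The
only disk of type $(0,0)$ is a single vertex.

Each vertex has weight $t$, and each white (resp.\ black) inner face of
degree $d$ has weight $t_d^\circ$ (resp.\ $t_d^\bullet$). Weights are
multiplied, so that generating functions belong to
$\Ring:=\Q[[t,t_1^\circ,t_2^\circ,\ldots,t_1^\bullet,t_2^\bullet,\ldots]]$.

\subsection{Generating functions: statement of the results}

Let $F_{p,q}$ be the generating function of disks of type $(p,q)$. We
write $F_p^\circ:=F_{p,0}$ and $F_p^\bullet:=F_{0,p}$, and we set
\begin{align*}
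  W^\circ(x)&:=\sum_{p\geq0}\frac{F_p^\circ}{x^{p+1}}, &
  V^\circ(x)&:=\sum_{d\geq1}t_d^\circ x^{d-1},\\
  W^\bullet(y)&:=\sum_{p\geq0}\frac{F_p^\bullet}{y^{p+1}}, &
  V^\bullet(y)&:=\sum_{d\geq1}t_d^\bullet y^{d-1}.
\end{align*}
For colors $c,c'\in\{\circ,\bullet\}$, let $F^{cc'}_{p,q}$ be the
generating function of cylinders whose first boundary has color $c$ and
degree $p$, and whose second boundary has color $c'$ and degree $q$.

The results involve the Laurent series
\[
  x(z):=\sum_{k\geq-1}a_kz^{-k},\qquad y(z):=\sum_{k\geq-1}b_kz^k,
\]
whose coefficients in $\Ring$ are defined by $b_{-1}=1$ and
\begin{equation}\label{eq:system}
  \begin{aligned}
    a_k&=t\,\delta_{k,-1}+[z^{-k}]\,V^\bullet(y(z)) &&\text{for }k\geq-1,\\
    b_k&=[z^k]\,V^\circ(x(z)) &&\text{for }k\geq0.
  \end{aligned}
\end{equation}
This system has a unique solution, by induction on the total degree in the
face weights. We also need the compositional inverses $z^\circ(x)$ and
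$z^\bullet(y)$ of $x(z)$ and $y(z)$. Precisely, $z^\circ(x):=1/u(x)$, where
$u\in x^{-1}\Ring[[x^{-1}]]$ and $z^\bullet\in y^{-1}\Ring[[y^{-1}]]$ are
determined by
\begin{equation}\label{eq:inverses}
  u=\frac1x\sum_{k\geq-1}a_ku^{k+1},\qquad
  z^\bullet=\frac1y\sum_{k\geq-1}b_k(z^\bullet)^{k+1}.
\end{equation}
Finally, we use the pairing
\[
  \langle f,g\rangle:=\sum_{h\in\Z}h\,\bigl([z^h]f\bigr)\bigl([z^{-h}]g\bigr).
\]
Infinite sums are understood monomial by monomial, see
Section~\ref{sub:bounded}. A derivative of $\ln f$ stands for the
corresponding logarithmic derivative of $f$.

The following theorem gathers the formulas of~\cite[Section~1.3]{AB25}.

\begin{theorem}\label{thm:main}
  The following identities hold for arbitrary face weights.
  \begin{enumerate}[(i)]
  \item \emph{Disks with a Dobrushin boundary:}
    \[
      1+\sum_{p,q\geq0}\frac{F_{p,q}}{x^{p+1}y^{q+1}}
      =\exp\left\langle\ln\Bigl(1-\frac{x(z)}x\Bigr),
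        \ln\Bigl(1-\frac{y(z)}y\Bigr)\right\rangle.
    \]
  \item \emph{Monochromatic disks:} for $p\geq0$,
    \begin{align*}
      F_p^\circ&=\frac1{p+1}\sum_{h\in\Z}h\,b_{-h}[z^h]x(z)^{p+1}, &
      W^\circ(x)&=y(z^\circ(x))-V^\circ(x),\\
      F_p^\bullet&=\frac1{p+1}\sum_{h\in\Z}h\,a_{-h}[z^{-h}]y(z)^{p+1}, &
      W^\bullet(y)&=x(z^\bullet(y))-V^\bullet(y).
    \end{align*}
    For bounded face degrees, $x(z)$ and $y(z)$ are Laurent polynomials,
    and we have the rational parametrization
    \[
      (V^\circ+W^\circ)(x(z))=y(z),\qquad(V^\bullet+W^\bullet)(y(z))=x(z).
    \]
  \item \emph{Pointed disks:} for $p\geq0$,
    \begin{align*}
      \frac{\partial F_p^\circ}{\partial t}&=[z^0]x(z)^p, &
      \frac{\partial W^\circ(x)}{\partial t}&=\frac{d}{dx}\ln z^\circ(x),\\
      \frac{\partial F_p^\bullet}{\partial t}&=[z^0]y(z)^p, &
      \frac{\partial W^\bullet(y)}{\partial t}&=-\frac{d}{dy}\ln z^\bullet(y).
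    \end{align*}
  \item \emph{Cylinders:} set $\xi_\circ:=x(z)$ and $\xi_\bullet:=y(z)$.
    For $p,q\geq1$ and $(c,c')$ equal to $(\circ,\circ)$,
    $(\bullet,\bullet)$ or $(\circ,\bullet)$,
    \begin{equation}\label{eq:cyl}
      F^{cc'}_{p,q}=\sum_{h\geq1}h\,\bigl([z^h]\xi_c^p\bigr)
      \bigl([z^{-h}]\xi_{c'}^q\bigr).
    \end{equation}
    Moreover,
    \begin{align}
      \sum_{p,q\geq1}\frac{F^{\circ\circ}_{p,q}}{x_1^{p+1}x_2^{q+1}}
      &=\frac{\partial^2}{\partial x_1\partial x_2}
        \ln\frac{z^\circ(x_1)-z^\circ(x_2)}{x_1-x_2},\label{eq:Www}\\
      \sum_{p,q\geq1}\frac{F^{\bullet\bullet}_{p,q}}{y_1^{p+1}y_2^{q+1}}
      &=\frac{\partial^2}{\partial y_1\partial y_2}
        \ln\frac{z^\bullet(y_1)-z^\bullet(y_2)}{y_1-y_2},\label{eq:Wbb}\\
      \sum_{p,q\geq1}\frac{F^{\circ\bullet}_{p,q}}{x^{p+1}y^{q+1}}
      &=-\frac{\partial^2}{\partial x\,\partial y}
        \ln\Bigl(1-\frac{z^\bullet(y)}{z^\circ(x)}\Bigr).\label{eq:Wwb}
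    \end{align}
  \end{enumerate}
\end{theorem}

Albenque and Bouttier also interpret each term of~\eqref{eq:cyl}. Draw a
cylinder in the plane with its first boundary as the \emph{outer} face,
and call the second one \emph{central}. By a \emph{ccw cycle} we mean a
simple directed cycle going counterclockwise around the central boundary.
The \emph{girth} is the least length of a ccw cycle, and is infinite if
there is none.

A \emph{trumpet} is a cylinder whose central boundary is black, unrooted,
and bounded by a shortest ccw cycle. A \emph{cornet} is a cylinder whose
outer boundary is white, unrooted, and bounded by the unique shortest ccw
cycle; in a cornet, the vertices of this cycle receive no weight. In both
cases, the \emph{color} and the \emph{perimeter} are the color and the
degree of the rooted boundary. Let $T^c_{p,h}$ and $C^c_{p,h}$ be the
generating functions of trumpets and cornets with color $c$, perimeter $p$
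and girth $h$. We will deduce from Theorem~\ref{thm:main} the following
refinement, which corresponds to~\cite[Corollaries~3.13 and~4.2]{AB25}.

\begin{theorem}\label{thm:girth}
  For all colors $c,c'$ and all $p,q,h\geq1$, we have
  \[
    T^c_{p,h}=[z^h]\xi_c^p,\qquad C^{c'}_{q,h}=[z^{-h}]\xi_{c'}^q,
  \]
  and the cylinders of girth $h$ contribute $h\,T^c_{p,h}C^{c'}_{q,h}$ to
  $F^{cc'}_{p,q}$.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:series} contains the preliminaries on formal series.
Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in
Section~\ref{sec:disks}, and parts (iii) and (iv) in
Section~\ref{sec:diff}. Section~\ref{sec:girth}, on which the main theorem
does not depend, proves Theorem~\ref{thm:girth}. We conclude in
Section~\ref{sec:conc}.

\section{Preliminaries on formal series}\label{sec:series}

\subsection{Reduction to bounded face degrees}\label{sub:bounded}

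Bounding the face degrees by $\Delta$ means setting
$t_d^\circ=t_d^\bullet=0$ for $d>\Delta$. Since $[z^k]x(z)^{d-1}$ and
$[z^{-k}]y(z)^{d-1}$ vanish for $k\geq d$, the system~\eqref{eq:system}
then gives $a_k=b_k=0$ for $k\geq\Delta$. Thus $x(z)$ and $y(z)$ become
Laurent polynomials. Any given monomial in the weights survives this
specialization for $\Delta$ large. Hence it occurs in only finitely many
terms of each sum over $h$ in Theorem~\ref{thm:main}, at fixed boundary
lengths.

The same reasoning defines $y(z^\circ(x))$ and $x(z^\bullet(y))$, provided
that their individual terms have coefficients in $\Ring$. This is clear
for $a_kz^\bullet(y)^{-k}$, as $z^\bullet(y)=y^{-1}+\cdots$. For
$b_kz^\circ(x)^k$ with $k\geq0$, note that~\eqref{eq:inverses} gives
$u\in a_{-1}x^{-1}(1+x^{-1}\Ring[[x^{-1}]])$, so that
$a_{-1}z^\circ(x)\in\Ring((x^{-1}))$, and that $a_{-1}^k$ divides every
$[z^k]x(z)^{d-1}$, hence $b_k$. The two substitutions are therefore power
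series in the weights, with coefficients in $\Q((x^{-1}))$ and
$\Q((y^{-1}))$ respectively, and they commute with bounding the degrees.

It is thus enough to prove each identity for all large $\Delta$.
\emph{From now on, face degrees are bounded.} We keep the notation $\Ring$
for the ring of series in the remaining weights, and let $\K$ be its field
of fractions.

\subsection{Changes of variables}

We have $a_{-1}=t+\cdots\neq0$. So the substitutions $x=x(z)$ and $y=y(z)$
are field isomorphisms
\[
  \K((x^{-1}))\to\K((z^{-1})),\qquad\K((y^{-1}))\to\K((z)),
\]
with inverses $z=z^\circ(x)$ and $z=z^\bullet(y)$. A Laurent polynomial in
$z$ lies in both target fields, so we may \emph{define}
\[
  Y(x):=y(z^\circ(x)),\qquad X(y):=x(z^\bullet(y)).
\]
The system~\eqref{eq:system} says that $y(z)-V^\circ(x(z))$ contains only
negative powers of $z$, and that $x(z)-V^\bullet(y(z))=tz+O(z^2)$. In the
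new variables, this reads
\begin{equation}\label{eq:asym}
  Y(x)=V^\circ(x)+O(x^{-1}),\qquad
  X(y)=V^\bullet(y)+t\,y^{-1}+O(y^{-2}).
\end{equation}

\begin{lemma}[Lagrange inversion]\label{lem:lagrange}
  For $f$ in $\K((x^{-1}))$, respectively in $\K((y^{-1}))$, we have
  \begin{equation}\label{eq:res}
    [x^{-1}]f(x)=[z^{-1}]f(x(z))\,x'(z),\qquad
    [y^{-1}]f(y)=-[z^{-1}]f(y(z))\,y'(z).
  \end{equation}
  Consequently, for $g\in\K[z,z^{-1}]$ and $p\geq1$,
  \begin{equation}\label{eq:lagrange}
    [x^{-p}]\,g(z^\circ(x))=\frac{\langle x(z)^p,g\rangle}p,\qquad
    [y^{-p}]\,g(z^\bullet(y))=\frac{\langle g,y(z)^p\rangle}p.
  \end{equation}
\end{lemma}

\begin{proof}
  It suffices to check~\eqref{eq:res} when $f$ is the $n$-th power of the
  variable. For $n\neq-1$, the series $x(z)^nx'(z)$ and $y(z)^ny'(z)$ are
  derivatives, and have no term in $z^{-1}$. For $n=-1$, they are
  $z^{-1}+O(z^{-2})$ and $-z^{-1}+O(1)$ in their respective fields. To
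  get~\eqref{eq:lagrange}, take $f=x^{p-1}g(z^\circ(x))$ and
  $f=y^{p-1}g(z^\bullet(y))$, and use
  $\langle g_1,g_2\rangle=[z^{-1}]g_1'g_2=-[z^{-1}]g_1g_2'$.
\end{proof}

We denote by $[f]_{<0}$ and $[f]_{\geq0}$ the parts of a Laurent series
$f$ formed by the negative and the nonnegative powers of its variable $x$,
$y$ or $z$.

\section{Disks via Tutte's equations}\label{sec:disks}

In this section, we first characterize the series $F_{p,q}$ by a
recursion, and then show that the formula of Theorem~\ref{thm:main}(i)
satisfies it.

\subsection{Removing an edge}

\begin{proposition}[Tutte's equations]\label{prop:tutte}
  The family $(F_{p,q})_{p,q\geq0}$ is the only family of elements of
  $\Ring$ such that $F_{0,0}=t$ and, for all $p,q\geq0$,
  \begin{align}
    F_{p,q+1}&=\sum_{d\geq1}t_d^\circ F_{p+d-1,q}
               +\sum_{i+j=p-1}F_{i,q}F_{j,0},\label{eq:tutte1}\\
    F_{p+1,q}&=\sum_{d\geq1}t_d^\bullet F_{p,q+d-1}
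               +\sum_{i+j=q-1}F_{p,i}F_{0,j}.\label{eq:tutte2}
  \end{align}
\end{proposition}

\begin{proof}
  In a disk of type $(p,q+1)$, remove the last edge $e$ of the black path.
  The boundary is on the left of $e$, and there are two cases for the face
  on its right.
  \begin{itemize}
  \item It is an inner face, necessarily white, of some degree $d$. Its
    other $d-1$ edges then extend the white path, and we obtain a disk of
    type $(p+d-1,q)$. The inverse operation draws an edge in the boundary
    face so as to cut off the last $d-1$ edges of the white path.
  \item It is the boundary. Then $e$ is a bridge which also belongs to the
    white path, say with $i$ edges before it and $j=p-1-i$ after it. We
    obtain a disk of type $(i,q)$ at the origin of $e$, and a disk of type
    $(j,0)$ at its endpoint. The inverse operation joins the terminal
    corner of the former to the root corner of the latter.
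  \end{itemize}
  No vertex is created or lost, so this proves~\eqref{eq:tutte1}. Taking
  mirror images exchanges the colors and gives~\eqref{eq:tutte2}.

  For uniqueness, consider the part of $F_{p,q}$ of total degree $n$ in
  the face weights, with $p+q>0$. One of the two equations expresses it
  through parts of degree less than $n$, and parts of degree at most $n$
  of series $F_{i,j}$ with $i+j<p+q$. It is thus determined by induction
  on $(n,p+q)$ in lexicographic order.
\end{proof}

\subsection{Splitting a logarithm}\label{sub:split}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
  The argument of the exponential in (i) is
  \[
    S:=\sum_{p,q\geq1}\frac{\langle x(z)^p,y(z)^q\rangle}{p\,q\,x^py^q}.
  \]
  Define $G_{p,q}\in\Ring$ by
  $e^S=1+\sum_{p,q\geq0}G_{p,q}\,x^{-p-1}y^{-q-1}$. We show that these
  series satisfy the conditions of Proposition~\ref{prop:tutte}.

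  Applying~\eqref{eq:lagrange} with $g=y(z)^q$, and then with $g=x(z)^p$,
  we get two expressions for $S$:
  \begin{equation}\label{eq:key}
    S=\sum_{q\geq1}\frac{[Y(x)^q]_{<0}}{q\,y^q}
     =\sum_{p\geq1}\frac{[X(y)^p]_{<0}}{p\,x^p}.
  \end{equation}
  The first one says that $S$ is the part of $-\ln(1-Y(x)/y)$ with
  negative powers of $x$. Therefore, in $\K((x^{-1}))[[y^{-1}]]$,
  \begin{equation}\label{eq:WH}
    \Bigl(1-\frac{Y(x)}y\Bigr)e^S
    =\exp\biggl(-\sum_{q\geq1}\frac{[Y(x)^q]_{\geq0}}{q\,y^q}\biggr),
  \end{equation}
  and \emph{the right-hand side contains no negative power of $x$}.

  Extracting the coefficient of $y^{-1}$, we find
  $[Y(x)]_{<0}=\sum_jG_{j,0}\,x^{-j-1}$. By~\eqref{eq:asym}, it follows
  that
  \begin{equation}\label{eq:Y}
    Y(x)=V^\circ(x)+\sum_{j\geq0}G_{j,0}\,x^{-j-1}.
  \end{equation}
  Extracting the coefficient of $x^{-p-1}y^{-q-2}$ in~\eqref{eq:WH}, for
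  $p,q\geq0$, we then find
  \[
    G_{p,q+1}=[x^{-p-1}]\,Y(x)\sum_{i\geq0}\frac{G_{i,q}}{x^{i+1}}
    =\sum_{d\geq1}t_d^\circ G_{p+d-1,q}+\sum_{i+j=p-1}G_{i,q}G_{j,0},
  \]
  which is~\eqref{eq:tutte1}.

  In the same way, the second expression in~\eqref{eq:key} shows that
  $(1-X(y)/x)\,e^S$ contains no negative power of $y$. This gives
  \begin{equation}\label{eq:X}
    X(y)=V^\bullet(y)+\sum_{j\geq0}G_{0,j}\,y^{-j-1},
  \end{equation}
  and then~\eqref{eq:tutte2}. Comparing~\eqref{eq:X} with~\eqref{eq:asym}
  gives $G_{0,0}=t$. Hence $G_{p,q}=F_{p,q}$ by
  Proposition~\ref{prop:tutte}, which proves (i).

  Equations~\eqref{eq:Y} and~\eqref{eq:X} now read $Y=V^\circ+W^\circ$ and
  $X=V^\bullet+W^\bullet$. These are the formulas of (ii) for $W^\circ$
  and $W^\bullet$, and substituting $x=x(z)$ and $y=y(z)$ gives the
  rational parametrization. Finally, since $S^2$ is a multiple of
  $x^{-2}y^{-2}$, we have $F_p^\circ=[x^{-p-1}y^{-1}]S$ and
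  $F_p^\bullet=[x^{-1}y^{-p-1}]S$. These are the two remaining formulas.
\end{proof}

\section{Pointed disks and cylinders via differentiation}\label{sec:diff}

A cylinder is obtained from a monochromatic disk by choosing an inner face
and one of its corners. Thus, taking $\Delta\geq p,q$,
\begin{equation}\label{eq:mark}
  F^{\circ\circ}_{p,q}=p\,\frac{\partial F_q^\circ}{\partial t_p^\circ},\qquad
  F^{\bullet\bullet}_{p,q}=q\,\frac{\partial F_p^\bullet}{\partial t_q^\bullet},\qquad
  F^{\circ\bullet}_{p,q}=q\,\frac{\partial F_p^\circ}{\partial t_q^\bullet}.
\end{equation}
Parts (iii) and (iv) of the theorem therefore both concern first
derivatives of the disk generating functions. We compute them all at once.

\subsection{Varying the weights}

Let $D$ be a constant multiple of the partial derivative with respect to
one of the weights. It acts on $\K$, and coefficientwise on series in $x$,
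$y$ or $z$.

\begin{proposition}\label{prop:diff}
  Consider the Laurent polynomial
  \begin{equation}\label{eq:omega}
    \omega(z):=\bigl[(DV^\circ)(x(z))\,x'(z)\bigr]_{\geq0}+\frac{Dt}z
    -\bigl[(DV^\bullet)(y(z))\,y'(z)\bigr]_{<0}.
  \end{equation}
  Then
  \begin{equation}\label{eq:string}
    (DY)(x(z))\,x'(z)=\omega(z)=-(DX)(y(z))\,y'(z),
  \end{equation}
  and, for $p\geq0$ and either color $c$,
  \begin{equation}\label{eq:DF}
    DF_p^c=[z^{-1}]\,\xi_c^p\,\omega(z).
  \end{equation}
\end{proposition}

\begin{proof}
  Apply $D$ to $Y(x(z))=y(z)$, multiply by $x'(z)$, and use
  $Y'(x(z))\,x'(z)=y'(z)$. Treat $X(y(z))=x(z)$ in the same manner. This
  gives
  \[
    (DY)(x(z))\,x'(z)=x'(z)\,Dy(z)-y'(z)\,Dx(z)=-(DX)(y(z))\,y'(z).
  \]
  The middle term is a Laurent polynomial. By~\eqref{eq:asym}, the
  left-hand side is $(DV^\circ)(x(z))\,x'(z)$ up to negative powers of
  $z$, and the right-hand side is $-(DV^\bullet)(y(z))\,y'(z)+(Dt)/z$ up
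  to nonnegative powers of $z$. So the middle term is $\omega(z)$, which
  proves~\eqref{eq:string}.

  By Theorem~\ref{thm:main}(ii), we have $DF_p^\circ=[x^{-1}]\,x^pDY(x)$
  and $DF_p^\bullet=[y^{-1}]\,y^pDX(y)$. Then~\eqref{eq:DF} follows
  from~\eqref{eq:res} and~\eqref{eq:string}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and of~\eqref{eq:cyl}]
  For $D=\partial/\partial t$, we have $\omega(z)=1/z$. So~\eqref{eq:DF}
  gives the derivatives of $F_p^\circ$ and $F_p^\bullet$. Those of
  $W^\circ$ and $W^\bullet$ are obtained by substituting $z=z^\circ(x)$
  and $z=z^\bullet(y)$ in the two equalities~\eqref{eq:string}, since
  $1/x'(z^\circ(x))$ and $1/y'(z^\bullet(y))$ are the derivatives of
  $z^\circ$ and $z^\bullet$.

  For $D=p\,\partial/\partial t_p^\circ$ and
  $D=q\,\partial/\partial t_q^\bullet$, we have respectively
  \begin{align*}
    \omega(z)&=\bigl[(x(z)^p)'\bigr]_{\geq0}
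      =\sum_{h\geq1}h\,\bigl([z^h]x(z)^p\bigr)z^{h-1},\\
    \omega(z)&=-\bigl[(y(z)^q)'\bigr]_{<0}
      =\sum_{h\geq1}h\,\bigl([z^{-h}]y(z)^q\bigr)z^{-h-1}.
  \end{align*}
  Inserting these into~\eqref{eq:DF} and using~\eqref{eq:mark}
  gives~\eqref{eq:cyl}.
\end{proof}

\subsection{Summing over the perimeters}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}(iv)]
  Taking for $g$ a power of $z$ in~\eqref{eq:lagrange}, and recalling that
  $u=1/z^\circ$, we get for all $h\in\Z$
  \[
    \sum_{p\geq1}\frac{h\,[z^h]x(z)^p}{p\,x^p}=[u(x)^h]_{<0},\qquad
    \sum_{p\geq1}\frac{h\,[z^{-h}]y(z)^p}{p\,y^p}=[z^\bullet(y)^h]_{<0}.
  \]
  For $h\geq1$, the truncations have no effect. Hence~\eqref{eq:cyl} gives
  \[
    \sum_{p,q\geq1}\frac{F^{\circ\bullet}_{p,q}}{p\,q\,x^py^q}
    =\sum_{h\geq1}\frac{u(x)^hz^\bullet(y)^h}h
    =-\ln\Bigl(1-\frac{z^\bullet(y)}{z^\circ(x)}\Bigr),
  \]
  and~\eqref{eq:Wwb} follows by differentiation.

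  Writing $z_i:=z^\bullet(y_i)$, we obtain similarly, in
  $\K((y_1^{-1}))[[y_2^{-1}]]$,
  \begin{equation}\label{eq:bbsum}
    \sum_{p,q\geq1}\frac{F^{\bullet\bullet}_{p,q}}{p\,q\,y_1^py_2^q}
    =-\sum_{h\geq1}\frac{[z_1^{-h}]_{<0}\,z_2^h}h
    =\Bigl[\ln\Bigl(1-\frac{z_2}{z_1}\Bigr)\Bigr]_{<0},
  \end{equation}
  where the truncation refers to $y_1$. Now
  \[
    1-\frac{z_2}{z_1}=\Bigl(1-\frac{y_1}{y_2}\Bigr)Q,\qquad
    Q:=\frac1{y_1z_1}\cdot\frac{z_1-z_2}{y_1^{-1}-y_2^{-1}}
    =-\frac{y_2}{z_1}\cdot\frac{z_1-z_2}{y_1-y_2},
  \]
  and $Q$ is a power series in $y_1^{-1}$ and $y_2^{-1}$ with constant
  term $1$. As $\ln(1-y_1/y_2)$ has no negative power of $y_1$, the
  series~\eqref{eq:bbsum} equals $\ln Q$ up to a series in $y_2$ alone. We
  get~\eqref{eq:Wbb} by applying $\partial^2/\partial y_1\partial y_2$,
  which also removes the contribution of the factor $-y_2/z_1$.

  For two white boundaries, the sum corresponding to~\eqref{eq:bbsum} is
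  $-\sum_{h\geq1}u_1^h\,[u_2^{-h}]_{<0}/h$, where $u_i:=u(x_i)$. The same
  computation, with the indices exchanged, gives~\eqref{eq:Www} with $u$
  in place of $z^\circ$. This replacement does not affect the mixed
  derivative, because $u_1-u_2=-u_1u_2\,(z^\circ(x_1)-z^\circ(x_2))$.
\end{proof}

\section{Trumpets and cornets via cylinders}\label{sec:girth}

We now prove Theorem~\ref{thm:girth}. Cutting a cylinder along a shortest
ccw cycle factorizes the matrix $(F^{\circ\bullet}_{p,q})$ into two
triangular matrices. Formula~\eqref{eq:cyl} is another such factorization,
and the two must agree.

\subsection{Cutting along a shortest cycle}

Call \emph{region} of a cylinder a set $A$ of faces which contains the
central boundary but not the outer one, and which contains the face on the
left of an edge whenever it contains the face on its right. Let $\delta A$
be the set of edges having a face of $A$ on their left only. The interior
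of a ccw cycle is a region, for which $\delta A$ is that cycle.

As a formal sum of edges, $\delta A$ is the sum of the contours of the
black faces of $A$, minus the sum of the contours of its white faces. This
has two consequences. First, regions being stable under union and
intersection, we have
\begin{equation}\label{eq:modular}
  |\delta A|+|\delta B|=|\delta(A\cap B)|+|\delta(A\cup B)|.
\end{equation}
Second, $\delta A$ has equal in- and outdegree at each vertex, and its
winding number is $1$ around the faces of $A$ and $0$ around the others.
So $\delta A$ determines $A$, and it splits into simple directed cycles,
at least one of which is a ccw cycle. It follows that the girth is the
minimum of $|\delta A|$ over all regions, and that the minimizing regions
are exactly the interiors of the shortest ccw cycles.

\begin{lemma}\label{lem:cut}
  The cylinders of girth $h$ contribute $h\,T^c_{p,h}C^{c'}_{q,h}$ to
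  $F^{cc'}_{p,q}$. The girth is at most $p$ if $c=\circ$, and at most $q$
  if $c'=\bullet$. Moreover, $T^\circ_{p,h}=C^\bullet_{p,h}=0$ for $h>p$,
  and $C^\bullet_{p,p}=1$.
\end{lemma}

\begin{proof}
  Glue a trumpet and a cornet of girth $h$ along their unrooted
  boundaries, respecting the directions of the edges. Both pieces being
  rooted, there are $h$ distinct ways to do so, and the weights multiply.
  Let $A$ be the interior of the seam, and let $B$ be any region of the
  resulting cylinder. Then $A\cap B$ is a region of the cornet. Likewise
  $A\cup B$ is a region of the trumpet, if we view $A$ as its central
  boundary. By~\eqref{eq:modular},
  \[
    |\delta B|=|\delta(A\cap B)|+|\delta(A\cup B)|-h\geq h.
  \]
  Equality forces $A\cap B=A$, since the cornet has a unique shortest ccw
  cycle. So the cylinder has girth $h$, and the seam is recovered as the
  shortest ccw cycle with the smallest interior. Gluing is thus injective.
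  It is surjective since, in a cylinder of girth $h$, cutting along a
  shortest ccw cycle whose interior is minimal for inclusion yields a
  trumpet and a cornet.

  If the outer boundary is white of degree $p$, all the other faces form a
  region with $|\delta A|=p$. If the central boundary is black, it forms
  by itself a region, with $|\delta A|$ equal to its degree. This gives
  the bounds on the girth and the vanishing statements. In a black cornet
  whose girth equals its perimeter, the latter region is minimizing, so it
  is the whole interior of the outer contour. The cornet is then a bare
  cycle, of weight $1$.
\end{proof}

\subsection{Comparing two triangular factorizations}\label{sub:LU}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
  Fix $N\geq1$ and consider the $N\times N$ matrices over $\K$ with
  entries
  \[
    L^c_{p,h}:=h\,T^c_{p,h},\qquad U^c_{h,q}:=C^c_{q,h},\qquad
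    \bar L^c_{p,h}:=h\,[z^h]\xi_c^p,\qquad
    \bar U^c_{h,q}:=[z^{-h}]\xi_c^q.
  \]
  By Lemma~\ref{lem:cut} and the form of $x(z)$ and $y(z)$, the matrices
  $L^\circ$ and $\bar L^\circ$ are lower triangular, while $U^\bullet$ and
  $\bar U^\bullet$ are upper triangular with unit diagonal. The diagonal
  entries $p\,a_{-1}^p$ of $\bar L^\circ$ are nonzero. Comparing
  Lemma~\ref{lem:cut} with~\eqref{eq:cyl}, where in both cases only
  $h\leq\max(p,q)$ contributes, we get
  \[
    L^\circ U^\bullet=\bar L^\circ\bar U^\bullet,\qquad
    L^\circ U^\circ=\bar L^\circ\bar U^\circ,\qquad
    L^\bullet U^\bullet=\bar L^\bullet\bar U^\bullet.
  \]
  By the first relation,
  $(\bar L^\circ)^{-1}L^\circ=\bar U^\bullet(U^\bullet)^{-1}$. This matrix
  is both lower triangular and upper triangular with unit diagonal, so it
  is the identity. Hence $L^\circ=\bar L^\circ$ and
  $U^\bullet=\bar U^\bullet$. Cancelling these invertible matrices in the
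  other two relations gives $U^\circ=\bar U^\circ$ and
  $L^\bullet=\bar L^\bullet$. As $N$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:oneway}
  Summing over $h$ in the case $(c,c')=(\bullet,\circ)$ counts the
  cylinders of finite girth, called two-way in~\cite{AB25}. Exchanging
  their boundaries and subtracting from $F^{\circ\bullet}_{p,q}$, we find
  that the remaining, one-way, cylinders are counted by
  $\langle x(z)^p,y(z)^q\rangle$, as in~\cite[Remark~4.3]{AB25}.
\end{remark}

\section{Conclusion}\label{sec:conc}

The proof rests on~\eqref{eq:key}: the same series is the negative part in
$x$ of $-\ln(1-Y(x)/y)$ and the negative part in $y$ of $-\ln(1-X(y)/x)$.
This holds for any Laurent polynomials of the same shape as $x(z)$ and
$y(z)$, so any such pair provides a solution of Tutte's equations for some
weights. The system~\eqref{eq:system} serves only to make these weights
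the prescribed ones. Slices remain the natural tool for questions about
directed distances, on which the present argument gives no information
beyond the girth.

\end{document}
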